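\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Tangent Lines and Finite Type on Reinhardt Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fu, Isaev and
Krantz that variety type and regular type agree on the boundary of a
smoothly bounded pseudoconvex Reinhardt domain in $\C^n$.
\end{abstract}

\maketitle

This note concerns the contact of analytic discs with the boundary of a
smoothly bounded pseudoconvex Reinhardt domain. We show that, after taking
logarithms of the coordinates that do not vanish at the point of contact,
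the tangent line of any disc has at least the normalized order of contact
of the disc itself. The equality of variety type and regular type follows
at once. Besides the implicit function theorem, the proof uses only the
maximum principle and Jensen's inequality.

\bigskip
Let us fix the terminology. A domain $\Omega\subset\C^n$ is
\emph{Reinhardt} if membership of $z$ in $\Omega$ depends only on
$|z_1|,\dots,|z_n|$. Suppose that $\Omega$ has smooth boundary $b\Omega$
and defining function $\rho$. We use pseudoconvexity in Levi's form: at
each boundary point, the complex Hessian of $\rho$ is nonnegative on
complex tangent vectors.

For a smooth map $g$ defined near $0\in\C$, let $v(g)$ be the order,
possibly infinite, to which $g-g(0)$ vanishes at $0$. Thus, for real $s>0$,
we have $v(g)\ge s$ exactly when $g(\zeta)-g(0)=O(|\zeta|^s)$. The
\emph{variety type} \cite{D} at $p\in b\Omega$ is
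\[
\sup_f\frac{v(\rho\circ f)}{v(f)},
\]
where $f$ runs over the nonconstant analytic discs in $\C^n$ with $f(0)=p$.
Allowing only discs with $f'(0)\ne0$ gives the \emph{regular type}. Both
types may be infinite. Neither depends on the choice of local defining
function or of local holomorphic coordinates.

McNeal \cite{M} showed that complex lines suffice to compute the variety
type of a convex domain, and Boas and Straube \cite{BS} extended this to
star-like boundary points. The result for Reinhardt domains, Theorem
\ref{main} below, is due to Fu, Isaev and Krantz \cite{FIK}. Their proof
has three cases: two are deduced from the theorems just mentioned, and the
third is reduced to those two by modifying the disc and slicing the domain.
Kamimoto \cite{Ka1} later derived the result from a nondegeneracy criterion
for Newton polyhedra. The proof below needs no earlier theorem on types, no
Newton polyhedra, and no division into cases.

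Several ingredients are borrowed. The defining function of Lemma
\ref{normal} and its properties are essentially in \cite{FIK}, as is the
idea of averaging over circles; here we obtain those properties directly
from the Levi condition. The simplification comes from Lemma
\ref{tangent}, where the average is weighted so that it picks out the
leading term of the disc. The weight is built from the classical kernel
$1+\cos\theta$ of Fej\'er and de la Vall\'ee Poussin; see \cite{PS} for
the use of such means with convex mappings. A qualitative relative of this
step, that the convex hull of an analytic variety contains an affine one,
appears in \cite[\S2]{FS}.

\medskip
\begin{lemma}\label{normal}
Let $p$ be a boundary point of a smoothly bounded pseudoconvex Reinhardt
domain $\Omega\subset\C^n$. There are local holomorphic coordinates
$(w,z)\in\C^k\times\C^{n-k}$ centered at $p$, and a smooth defining
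function $r$ on a polydisc $P$ centered at $0$, such that
\begin{enumerate}
\item[(a)] $r(w,z)$ is convex in $w$ for each fixed $z$;
\item[(b)] $r(w,z)\le r(w,z')$ whenever $|z_j|\le|z'_j|$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the variables so that $p=(p_1,\dots,p_k,0,\dots,0)$ with
$p_1,\dots,p_k$ nonzero. The locally biholomorphic map
\[
(w,z)\mapsto(p_1e^{w_1},\dots,p_ke^{w_k},z_{k+1},\dots,z_n)
\]
gives coordinates centered at $p$. Let $D$ be the preimage of $\Omega$.
Membership in $D$ depends only on $\Re w$ and the $|z_j|$. The isometry
$(w,z)\mapsto(\bar w,-z)$ therefore preserves $D$, and so fixes its outer
unit normal at $0$. This normal thus lies in $\R^k\times\{0\}$; in
particular $k\ge1$. After renumbering the $w_j$ and possibly replacing
$w_1$ by $-w_1$, its first component is positive. By the implicit function
theorem, $D$ has near $0$ a defining function
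\[
r=\Re w_1+h,
\]
where $h$ is a smooth function of the other real variables. By uniqueness
of the graph, $h$ depends only on $\Re w_2,\dots,\Re w_k$ and the $|z_j|$.

The complex Hessian of $r$ at a point $q$, evaluated on a vector $X$, does
not depend on the first coordinate of $q$ or of $X$. Since
$\partial r/\partial w_1=1/2$, we can adjust these two coordinates so that
$q\in bD$ and $X$ is complex tangent at $q$. The Levi condition now shows
that $r$ is plurisubharmonic on a small polydisc $P$.

As $r$ is independent of $\Im w$, its real Hessian in $\Re w$ is four times
its complex Hessian in $w$. This gives (a). In each variable $z_j$, the
function $r$ is subharmonic and constant on circles centered at $0$. The
maximum principle, applied to one variable at a time, gives (b).
\end{proof}

\begin{lemma}\label{tangent}
Let $r$ be a smooth real function on a polydisc $P$ centered at $0$,
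satisfying {\rm(a)}, {\rm(b)} and $r(0)=0$. Let
$f(\zeta)=a\zeta^m+O(|\zeta|^{m+1})$ be an analytic disc, with $m\ge1$.
Then, for all small $t>0$,
\begin{equation}\label{estimate}
|r(\lambda a)|\le M(t):=\max_{|\zeta|=t}r(f(\zeta))
\qquad\text{whenever } |\lambda|=t^m/2.
\end{equation}
\end{lemma}

\begin{proof}
Write $f=(\phi,\psi)$ and $a=(b,c)$ in $\C^k\times\C^{n-k}$. Take $t$ so
small that all points below lie in $P$ and that, for every $j$,
\begin{equation}\label{modulus}
|\psi_j(te^{i\theta})|\ge\tfrac12t^m|c_j|,
\qquad 0\le\theta\le2\pi.
\end{equation}
This is possible because $\psi_j(\zeta)/\zeta^m\to c_j$, and there is
nothing to check if $c_j=0$.

Given $\lambda=\frac12t^me^{i\alpha}$, consider the probability measure
\[
d\mu=\bigl(1+\cos(m\theta-\alpha)\bigr)\frac{d\theta}{2\pi}
\]
on $[0,2\pi]$. The integral $\int e^{il\theta}\,d\mu$ equals
$\frac12e^{i\alpha}$ for $l=m$ and vanishes for integers $l>m$.
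Integrating the power series of $\phi$ term by term, we find
\[
\int\phi(te^{i\theta})\,d\mu=\lambda b.
\]
By (a) and Jensen's inequality, and then by (b) and \eqref{modulus},
\[
r(\lambda b,\lambda c)
\le\int r\bigl(\phi(te^{i\theta}),\lambda c\bigr)\,d\mu
\le\int r\bigl(\phi(te^{i\theta}),\psi(te^{i\theta})\bigr)\,d\mu
\le M(t).
\]
This is the upper bound, and it holds for $-\lambda$ as well. For the lower
bound, (b) gives $r(-\lambda a)=r(-\lambda b,\lambda c)$. Hence, by (a) and
then (b),
\begin{equation}\label{midpoint}
r(\lambda a)+r(-\lambda a)\ge2r(0,\lambda c)\ge2r(0,0)=0,
\end{equation}
so that $r(\lambda a)\ge-r(-\lambda a)\ge-M(t)$.
\end{proof}

It remains only to compare orders of vanishing in \eqref{estimate}.

\begin{theorem}[\cite{FIK}]\label{main}
At every boundary point $p$ of a smoothly bounded pseudoconvex Reinhardt
domain in $\C^n$, the variety type equals the regular type, whether finite
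or infinite.
\end{theorem}

\begin{proof}
Use the coordinates and the function $r$ of Lemma \ref{normal}. Let $f$ be
a nonconstant analytic disc with $f(0)=0$ and leading term $a\zeta^m$, so
that $a\ne0$ and $m=v(f)$. Its tangent line $\ell_a(\lambda)=\lambda a$ is
a regular disc. For any real $s$ with $0<s\le v(r\circ f)$ we have
$M(t)=O(t^s)$, and \eqref{estimate} gives
$r(\lambda a)=O(|\lambda|^{s/m})$. Consequently
\[
v(r\circ\ell_a)\ge\frac{v(r\circ f)}{v(f)}.
\]
Taking the supremum over $f$ shows that the regular type is at least the
variety type. The reverse inequality holds by definition.
\end{proof}

\begin{remark}
(1) The type $T$ is always attained, by a disc of a very simple form. For
each positive integer $N\le T$, the unit vectors $a$ with
$v(r\circ\ell_a)\ge N$ form a nonempty set, by the proof above. This set is
compact, since the Taylor coefficients of $r\circ\ell_a$ are continuous in
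$a$. The sets are nested, so they have a common point $a=(b,c)$, and
$\ell_a$ attains $T$. If some $c_j\ne0$, then (b) and \eqref{midpoint} give
\[
0\le r(\lambda c_je_j)\le r(0,\lambda c)
\le\tfrac12\bigl(r(\lambda a)+r(-\lambda a)\bigr),
\]
where $e_j$ is the unit vector along the $z_j$-axis. That axis then attains
$T$ too. In the original coordinates, $T$ is therefore attained by a disc
\[
(p_1e^{\beta_1\lambda},\dots,p_ke^{\beta_k\lambda},0,\dots,0)
\qquad\text{or}\qquad p+\lambda e_j,
\]
with $\beta\in\C^k\setminus\{0\}$ or $j>k$, respectively. This recovers the
description of extremal discs in \cite{FIK}. For $T=\infty$ it gives a
regular disc with infinite order of contact, whose existence is also shown
in \cite{Ka2}.

\smallskip
\noindent(2) A smoothly bounded convex domain has a convex defining
function near each boundary point, obtained by writing the boundary as a
graph. Lemma \ref{tangent} with $k=n$ applies to this function in affine
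coordinates, so the same argument also proves McNeal's theorem.
\end{remark}

\begin{thebibliography}{FIK}

\bibitem[B-S]{BS} H. P. Boas and E. J. Straube, \emph{On equality of line
type and variety type of real hypersurfaces in $\C^n$}, J. Geom. Anal.
\textbf{2} (1992), 95--98.

\bibitem[D]{D} J. P. D'Angelo, \emph{Real hypersurfaces, orders of contact,
and applications}, Ann. of Math. \textbf{115} (1982), 615--637.

\bibitem[FIK]{FIK} S. Fu, A. V. Isaev and S. G. Krantz, \emph{Finite type
conditions on Reinhardt domains}, Complex Variables Theory Appl.
\textbf{31} (1996), 357--363; arXiv:math/9510206.

\bibitem[F-S]{FS} S. Fu and E. J. Straube, \emph{Compactness of the
$\bar\partial$-Neumann problem on convex domains}, J. Funct. Anal.
\textbf{159} (1998), 629--641; arXiv:math/9711201.

\bibitem[Ka1]{Ka1} J. Kamimoto, \emph{Newton polyhedra and order of contact
on real hypersurfaces}, J. Math. Soc. Japan \textbf{73} (2021), 1--39;
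arXiv:2004.02475.

\bibitem[Ka2]{Ka2} J. Kamimoto, \emph{On holomorphic curves tangent to real
hypersurfaces of infinite type}, arXiv:2011.05044.

\bibitem[M]{M} J. D. McNeal, \emph{Convex domains of finite type},
J. Funct. Anal. \textbf{108} (1992), 361--373.

\bibitem[P-S]{PS} G. P\'olya and I. J. Schoenberg, \emph{Remarks on de la
Vall\'ee Poussin means and convex conformal maps of the circle}, Pacific
J. Math. \textbf{8} (1958), 295--334.

\end{thebibliography}

\end{document}
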